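\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof for median-of-means tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lugosi and Mendelson showed that, in a convex class of functions and under
fourth-moment assumptions, one can select a function of nearly minimal squared
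risk with a confidence as high as if the data were Gaussian. We give a short
proof of their theorem, and of its companion for independent noise, with
explicit constants. We bound the excess loss from below by one of its tangents,
so that a single homogeneous process replaces the usual quadratic and
multiplier processes. That process is then controlled by an elementary
inequality for sums of positive parts.
\end{abstract}

\section{Introduction}

Let $X$ be a random element of a set $\X$, with law $\mu$, and let $Y$ be a
square-integrable real random variable. In regression with the squared loss one
is handed a class $\F\subset L_2(\mu)$ and a sample $\D_N=(X_i,Y_i)_{i=1}^N$ of
independent copies of $(X,Y)$, whose distribution is unknown. The aim is to
compete with the function $f^*$ that minimizes $\E(f(X)-Y)^2$ over $\F$, and
whose existence is assumed throughout. A choice $\wh f\in\F$ is judged by the
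distance $\|\wh f-f^*\|_{L_2}$ and by the \emph{excess risk} $R(\wh f)$, where
for a fixed function $f$,
\[
R(f)=\E(f(X)-Y)^2-\E(f^*(X)-Y)^2~.
\]

With heavy-tailed data, least squares makes these errors small only with modest
probability. Lugosi and Mendelson \cite{LM} found that a different procedure
does much better. If the noise level is $\sigma$ and $r$ exceeds a critical
radius determined by the problem, their \emph{median-of-means tournament} has
error of order $r$ and excess risk of order $r^2$, except with probability
$\exp(-c_0N\min\{1,r^2/\sigma^2\})$. Up to the value of $c_0$, this cannot be
improved even for Gaussian noise.

The purpose of this note is to prove that theorem in about two pages. From the
literature we use only three textbook inequalities: symmetrization, contraction
and bounded differences. Each is applied once.

\subsection{One process instead of two}

Put $\xi=f^*(X)-Y$ and $u=f-f^*$. The excess loss of $f$ is
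\begin{equation}\label{eq:excess}
(f(X)-Y)^2-(f^*(X)-Y)^2=u(X)^2+2\xi u(X)~.
\end{equation}
The two terms on the right scale differently in $u$. The proofs known to us
study them separately, and then combine the estimates according to whether $f$
is close to $f^*$ or far from it.

Our first observation is that none of this is needed. Since $t^2\ge 2r|t|-r^2$
for every real $t$,
\begin{equation}\label{eq:tangent}
u(X)^2+2\xi u(X)\ \ge\ 2g_u-r^2~,
\qquad\text{where}\qquad g_u=r|u(X)|+\xi u(X)~.
\end{equation}
The map $u\mapsto g_u$ is positively homogeneous, so an estimate for small $u$
extends to all $u$ by rescaling. Moreover, $\E g_u$ controls both the distance
from $f$ to $f^*$ and the excess risk of $f$.

The second observation concerns medians of means. One splits the sample into
blocks and has to show that, for every $u$, few blocks have a deviation $V_j(u)$
above a level $t$. The number of such blocks is at most
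$t^{-1}\sum_j\max\{V_j(u),0\}$. Lemma~\ref{lem:positive} shows that the maxima
may be dropped, at a cost that involves only one function at a time. The blocks
then add up to an ordinary empirical process.

The results are stated in Section~\ref{sec:results}, where we also discuss
earlier proofs. Section~\ref{sec:tournament} describes the procedure and reduces
its analysis to one proposition. Section~\ref{sec:proofs} contains the remaining
proofs.

\section{The accuracy/confidence tradeoff}\label{sec:results}

Write $\xi_i=f^*(X_i)-Y_i$, and let $\eps_1,\dots,\eps_N$ be independent uniform
signs, independent of the sample. As in \cite{LM}, we take for granted that
suprema over classes of functions are measurable. For $r>0$, the
\emph{localization} of $\F$ at $f^*$ is
\[
\F_r=\bigl\{\lambda(f-f^*):\ f\in\F,\ 0\le\lambda\le1,\
\lambda\|f-f^*\|_{L_2}\le r\bigr\}~.
\]
The next two parameters are those of \cite[Definitions 2.7 and 2.8]{LM}.

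\begin{Definition}\label{def:radii}
For $\kappa>0$, let
\begin{align*}
r_E(\kappa,f^*)&=\inf\Bigl\{r>0:\ \E\sup_{v\in\F_r}
\Bigl|\sum_{i=1}^N\eps_iv(X_i)\Bigr|\le\kappa Nr\Bigr\}~,\\
\ol r_{\M}(\kappa,f^*)&=\inf\Bigl\{r>0:\ \E\sup_{v\in\F_r}
\Bigl|\sum_{i=1}^N\eps_i\xi_iv(X_i)\Bigr|\le\kappa Nr^2\Bigr\}~,
\end{align*}
and let $r_0(\kappa)$ be the larger of the two.
\end{Definition}

\begin{Theorem}\label{thm:LM}
Let $L\ge1$ and $\sigma>0$, and suppose that one of the following holds.
\begin{description}
\item{$(I)$} The class $\F$ is convex, $\|f^*-Y\|_{L_2}\le\sigma$, and for all
$f,h\in\F$,
\[
\|f-h\|_{L_4}\le L\|f-h\|_{L_2}
\quad\text{and}\quad
\|f-Y\|_{L_4}\le L\|f-Y\|_{L_2}~.
\]
\item{$(II)$} For some $q>2$, every $f\in{\rm span}(\F)$ satisfies
$\|f\|_{L_q}\le L\|f\|_{L_2}$. Also, $Y=f_0(X)+W$, where $f_0\in\F$ and $W$ is
centred, independent of $X$, and satisfies $\|W\|_{L_2}\le\sigma$.
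\end{description}
Then there are positive constants $c,c_0,c_1$, depending only on $L$ (and on $q$
in case $(II)$), with the following property. For every $r>r_0(c_1)$, a
procedure that is given $\D_N$, $L$, $\sigma$, $r$ (and $q$) returns
$\wh f\in\F$ such that, with probability at least
$1-\exp(-c_0N\min\{1,\sigma^{-2}r^2\})$,
\[
\|\wh f-f^*\|_{L_2}\le cr
\qquad\text{and}\qquad
R(\wh f)\le(cr)^2~.
\]
\end{Theorem}

\noindent{\bf Remark.}
Case $(I)$ contains the main theorem of \cite{LM}, Theorem 2.10, and case $(II)$
contains its companion, Theorem 2.11. Those statements assume in addition that
$\F$ is locally compact. They also require $r\ge2r^*(f^*)$, where $r^*(f^*)$ is
the maximum of $r_0(c_1)$ and two more radii defined through packing numbers.
Any positive $r$ of that kind exceeds $r_0(c_1)$, and for $r=0$ there is nothing
to prove.

\medskip

The two cases have three features in common, and the proof uses only these.

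\begin{Assumption}\label{ass:main}
There are $0<\gamma\le1$ and $s>0$ such that, for every $u\in\F-f^*$,
\[
(a)\ \ \E\,\xi u(X)\ge0~,\qquad
(b)\ \ \|u\|_{L_1}\ge\gamma\|u\|_{L_2}~,\qquad
(c)\ \ \|\xi u(X)\|_{L_2}\le s\|u\|_{L_2}~.
\]
\end{Assumption}

\begin{Theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:main} holds, and let $r>r_0(\gamma/128)$. With
probability at least
\[
1-\exp\bigl(-2^{-14}\gamma^2N\min\{1,s^{-2}r^2\}\bigr)~,
\]
the function $\wh f$ of Definition~\ref{def:tournament}, which is chosen using
only $\D_N$, $\gamma$, $s$ and $r$, satisfies
\[
\|\wh f-f^*\|_{L_2}^2\le R(\wh f)\le(4r/\gamma)^2~.
\]
\end{Theorem}

\subsection{State of the art}

The tournament of \cite{LM} has three stages, each with its own part of the
sample. The first estimates distances, the second eliminates functions far from
$f^*$, and the third secures the excess risk. The first two are analysed by
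means of nets, which is why packing numbers appear.

Lecu\'e and Lerasle \cite{LL20} replaced the three stages by a single minmax
estimator, a formulation already used by Audibert and Catoni \cite{AC}. They
removed the packing numbers and worked under conditions like $(b)$ and $(c)$.
Our procedure is a thresholded form of theirs, and for convex classes the
substance of Theorem~\ref{thm:main} is due to them. What we contribute is the
proof.

The argument of \cite{LL20}, reorganized in Lerasle's lecture notes \cite{Ler},
is the simplest earlier one that we know. It needs a uniform estimate for the
quadratic term in \eqref{eq:excess} and another for the multiplier term. These
come from replacing the indicator of a bad block by a Lipschitz function,
symmetrizing and contracting at the level of blocks, and passing from one sign
per block to one sign per observation; see also \cite{Min}. A case analysis,
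packaged in \cite{Ler} as a homogeneity lemma, then turns the two estimates into
a risk bound. Oliveira and Resende \cite{OR} use trimmed means, which tolerate
corrupted data better, and they too treat the two terms separately.

Here, \eqref{eq:tangent} removes the second process and the case analysis.
Lemma~\ref{lem:positive} removes the Lipschitz approximation and all the steps
involving signs on blocks. From \cite{LM} we keep the blockwise matches, the
rescaling into $\F_r$, and the use of Markov's inequality and bounded
differences to count bad blocks. Block averages of $|f-f^*|$ also appear in
\cite{LM} and \cite{LL19}, where they measure distances.

\section{The one-round tournament}\label{sec:tournament}

Given $\gamma$, $s$ and $r>0$, set
\begin{equation}\label{eq:n}
n=\bigl\lceil 2^{-11}\gamma^2N\min\{1,s^{-2}r^2\}\bigr\rceil~.
\end{equation}
Since $1\le n\le N$, we may partition $\{1,\dots,N\}$ into blocks
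$I_1,\dots,I_n$ with $|I_j|\ge\lfloor N/n\rfloor\ge N/(2n)$. For $f,h\in\F$, put
\[
B_{f,h}(j)=\frac1{|I_j|}\sum_{i\in I_j}
\bigl((f(X_i)-Y_i)^2-(h(X_i)-Y_i)^2\bigr)~.
\]

\begin{Definition}\label{def:tournament}
We say that $h$ \emph{defeats} $f$ if $B_{f,h}(j)>2r^2$ for more than $n/2$
values of $j$. Let $\wh f$ be any member of $\F$ that no member of $\F$ defeats.
If there is none, let $\wh f\in\F$ be arbitrary.
\end{Definition}

The whole analysis is contained in one lower bound. For $f\in\F$ and $u=f-f^*$,
let
\[
\Delta(f)=\gamma r\|u\|_{L_2}+2\,\E\,\xi u(X)~.
\]
By $(a)$, both terms are nonnegative.

\begin{Proposition}\label{prop:majority}
Under the assumptions of Theorem~\ref{thm:main}, with probability at least
$1-e^{-n/8}$, every $f\in\F$ satisfies
\[
B_{f,f^*}(j)\ge\Delta(f)-2r^2
\qquad\text{for more than $n/2$ values of $j$.}
\]
\end{Proposition}

We prove this in Section~\ref{sec:majority}. Let us first see that it suffices.

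\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:n}, the event in Proposition~\ref{prop:majority} has the required
probability. Suppose that it occurs. For each $f$ we have
$B_{f^*,f}(j)=-B_{f,f^*}(j)\le2r^2$ on a majority of the blocks, so $f$ does not
defeat $f^*$. Hence undefeated functions exist, and $\wh f$ is one of them.

On the other hand, $f^*$ defeats every $f$ with $\Delta(f)>4r^2$. Thus
$\Delta(\wh f)\le4r^2$, and in particular $u=\wh f-f^*$ satisfies
$\|u\|_{L_2}\le4r/\gamma$. Taking expectations in \eqref{eq:excess}, with this
$u$ held fixed, and using $(a)$,
\[
\|u\|_{L_2}^2\le R(\wh f)=\|u\|_{L_2}^2+2\,\E\,\xi u(X)
\le\frac4{\gamma^2}\,\Delta(\wh f)\le\frac{16r^2}{\gamma^2}~.\qedhere
\]
\end{proof}

\section{Proofs}\label{sec:proofs}

We begin with the three standard inequalities that we use.
\begin{description}
\item{$\bullet$} \emph{Symmetrization} \cite[Lemma 26.2]{SB}. If
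$Z_1,\dots,Z_N$ are i.i.d.\ and independent of the signs, and $G$ is a class of
integrable functions, then
\[
\E\sup_{g\in G}\sum_{i=1}^N\bigl(\E g(Z_i)-g(Z_i)\bigr)
\le2\,\E\sup_{g\in G}\sum_{i=1}^N\eps_ig(Z_i)~.
\]
\item{$\bullet$} \emph{Contraction} (\cite[Section 4.2]{LT},
\cite[Lemma 26.9]{SB}). For every nonempty $T\subset\R^N$,
\[
\E\sup_{t\in T}\sum_{i=1}^N\eps_i|t_i|\le\E\sup_{t\in T}\sum_{i=1}^N\eps_it_i~.
\]
\item{$\bullet$} \emph{Bounded differences} \cite{McD}. Let $K$ be a function of
$n$ independent random elements that changes by at most $1$ when one of them is
changed. Then $\PROB(K\ge\E K+t)\le\exp(-2t^2/n)$ for all $t>0$.
\end{description}

\subsection{Sums of positive parts}

Write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

\begin{Lemma}\label{lem:positive}
Let $V_1,\dots,V_n$ be independent random functions on a nonempty set $U$, with
each $V_j(v)$ integrable, and put $w_j=\sup_{v\in U}\E V_j(v)^-$. Then
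\[
\E\sup_{v\in U}\sum_{j=1}^nV_j(v)^+
\le\E\sup_{v\in U}\sum_{j=1}^nV_j(v)+\sum_{j=1}^nw_j~.
\]
\end{Lemma}

\begin{proof}
Fix $j$ and a deterministic function $a:U\to\R$, and let $S=\sup_U(a+V_j)$. For
each $v$ we have $a(v)\le S+V_j(v)^-$, and therefore
$\E\max\{a(v),S\}\le\E S+w_j$. Let $a(v)$ increase to $\sup_Ua$. Since
$\max\{\sup_Ua,S\}=\sup_U(a+V_j^+)$, monotone convergence gives
\[
\E\sup_U\,(a+V_j^+)\le\E\sup_U\,(a+V_j)+w_j~.
\]
Apply this conditionally on $(V_k)_{k\ne j}$, with
$a=\sum_{k<j}V_k^++\sum_{k>j}V_k$, and chain the resulting inequalities for
$j=n,\dots,1$. Each supremum is bounded below by an integrable variable, so all
the expectations are well defined.
\end{proof}

\subsection{The majority bound--proof}\label{sec:majority}

Here we prove Proposition~\ref{prop:majority}. Put $\kappa=\gamma/128$. As
$r>r_0(\kappa)$, each inequality in Definition~\ref{def:radii} holds at some
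radius $\rho<r$. Since $\F_r\subset(r/\rho)\F_\rho$, both hold at the radius $r$
as well.

For a function $v$ on $\X$, let $g_{v,i}=r|v(X_i)|+\xi_iv(X_i)$. These are
independent copies of the variable $g_v$ in \eqref{eq:tangent}. Set
\[
V_j(v)=\sum_{i\in I_j}(\E g_v-g_{v,i})~,
\]
and call the $j$-th block \emph{bad for $v$} if $V_j(v)>\gamma r^2|I_j|/2$. Let
$K$ be the maximum over $v\in\F_r$ of the number of blocks that are bad for $v$.

\subsubsection*{Counting the bad blocks}

We claim that
\begin{equation}\label{eq:claim}
\E\sup_{v\in\F_r}\sum_{j=1}^nV_j(v)^+\le\frac{\gamma Nr^2}{16}~.
\end{equation}
By symmetrization and contraction,
\[
\E\sup_{v\in\F_r}\sum_{j=1}^nV_j(v)
\le2r\,\E\sup_{v\in\F_r}\sum_{i=1}^N\eps_i|v(X_i)|
+2\,\E\sup_{v\in\F_r}\sum_{i=1}^N\eps_i\xi_iv(X_i)
\le4\kappa Nr^2=\frac{\gamma Nr^2}{32}~.
\]
If $n=1$ this already proves \eqref{eq:claim}, because $0\in\F_r$ and
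$V_1(0)=0$. If $n\ge2$, then \eqref{eq:n} gives
$n\le2^{-10}\gamma^2N\min\{1,s^{-2}r^2\}$. Condition $(c)$ is homogeneous, so
$\|g_v\|_{L_2}\le(r+s)r$ for $v\in\F_r$. As $V_j(v)$ is centred,
$\E V_j(v)^-=\frac12\E|V_j(v)|\le\frac12\sqrt{|I_j|}\,(r+s)r$. By the
Cauchy--Schwarz inequality,
\[
\sum_{j=1}^n\sup_{v\in\F_r}\E V_j(v)^-
\le\frac{\sqrt{nN}}2\,(r+s)r
\le\frac{\gamma N}{64}\min\Bigl\{1,\frac rs\Bigr\}(r+s)r
\le\frac{\gamma Nr^2}{32}~,
\]
and \eqref{eq:claim} follows from Lemma~\ref{lem:positive}.

A block that is bad for $v$ contributes at least $\gamma Nr^2/(4n)$ to
$\sum_jV_j(v)^+$, so \eqref{eq:claim} implies that $\E K\le n/4$. Changing the
data in one block changes $K$ by at most $1$. By the bounded differences
inequality, $K<n/2$ with probability at least $1-e^{-n/8}$.

\subsubsection*{Back to the excess loss}

Suppose that $K<n/2$. Given $f\in\F$, put $u=f-f^*$ and
$v=ru/(r+\|u\|_{L_2})\in\F_r$. More than $n/2$ blocks are not bad for $v$. On
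each of them, by homogeneity and then by $(b)$,
\[
\frac1{|I_j|}\sum_{i\in I_j}g_{u,i}
\ge\E g_u-\frac{\gamma r}2\bigl(r+\|u\|_{L_2}\bigr)
\ge\frac{\Delta(f)-\gamma r^2}2~.
\]
By \eqref{eq:excess} and \eqref{eq:tangent}, on these blocks
$B_{f,f^*}(j)\ge\Delta(f)-\gamma r^2-r^2\ge\Delta(f)-2r^2$. \qed

\subsection{The two cases--proof}

To deduce Theorem~\ref{thm:LM} from Theorem~\ref{thm:main}, we check
Assumption~\ref{ass:main}. Let $u\in\F-f^*$. H\"older's inequality gives
$\|u\|_{L_2}^{2(q-1)}\le\|u\|_{L_1}^{q-2}\|u\|_{L_q}^q$. Hence $(b)$ holds with
$\gamma=L^{-q/(q-2)}$, where $q=4$ in case $(I)$.

In case $(I)$, convexity gives
$0\le R(f^*+tu)=t^2\|u\|_{L_2}^2+2t\,\E\,\xi u(X)$ for $0<t\le1$. Dividing by
$t$ and letting $t\to0$ proves $(a)$. Also,
$\|\xi u(X)\|_{L_2}\le\|\xi\|_{L_4}\|u\|_{L_4}\le L^2\sigma\|u\|_{L_2}$, which
is $(c)$ with $s=L^2\sigma$. The theorem follows with
\[
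c=4L^2~,\qquad c_0=2^{-14}L^{-8}~,\qquad c_1=2^{-7}L^{-2}~.
\]

In case $(II)$ we have $f^*=f_0$ and $\xi=-W$. By independence,
$\E\,\xi u(X)=0$ and $(c)$ holds with $s=\sigma$. The theorem follows with
$c=4/\gamma$, $c_0=2^{-14}\gamma^2$ and $c_1=2^{-7}\gamma$. \qed

\section*{Additional remarks}

Let ${\rm Med}$ denote the smallest median. A function $f$ is undefeated exactly
when $\sup_{h\in\F}{\rm Med}_j\,B_{f,h}(j)\le2r^2$. On the event of
Proposition~\ref{prop:majority} this holds for $f^*$, and hence for any
minimizer of the left-hand side. So the proof also applies to the unpenalized
minmax estimator of \cite{LL20}, with the number of blocks given by
\eqref{eq:n}.

\medskip

For centred processes, and with worse constants, Lemma~\ref{lem:positive} can be
obtained by symmetrization, contraction and desymmetrization. That route is
taken, for absolute values, in \cite{LM}. Replacing one summand at a time is
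also a familiar device, from Lindeberg's method and from the proof of the
contraction principle in \cite{LT}. We have not seen the lemma in the form given
here, which needs neither signs nor centring. It is an equality when $U$ is a
single point.

\medskip

Finally, the proof does not bear on two questions raised in \cite{LM}: what the
smallest achievable accuracy is, and whether an undefeated function can be found
efficiently.

\end{document}
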